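\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{problem}[lemma]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\W}{{\textstyle\bigwedge}}
\newcommand{\ct}{\mathbin{\lrcorner}}
\newcommand{\pl}{{+}}
\newcommand{\mi}{{-}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Representatives of Schubert Classes]{Representatives of Schubert Classes in Odd Orthogonal Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all subvarieties of $OG(k,2m+1)$ whose cohomology class is a Schubert class. They are defined by incidence conditions with respect to flags of multivectors and at most two spinors. As applications, we find the rigid sub-indices and the rigid classes, and we show that the Chow variety of a Schubert class can be reducible, with components of different dimensions.
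\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this paper is to describe every representative of every Schubert class in an odd orthogonal Grassmannian. Liu \cite{L} studied which of the rank conditions defining a Schubert variety are inherited by all subvarieties of the same class. We show that these conditions have substitutes which always hold, and we determine exactly which systems of substitutes occur.

Let $V$ be a complex vector space of dimension $n=2m+1$ with a nondegenerate symmetric form $\langle\,,\rangle$, and let $OG(k,V)=OG(k,n)$ be the variety of isotropic $k$-dimensional subspaces. As in \cite{L}, its Schubert classes $\sigma_{a;b}$ are indexed by sequences $1\le a_1<\dots<a_s\le m$ and $0\le b_1<\dots<b_c\le m-1$ with $s+c=k$ and $a_i\ne b_j+1$. We allow $s=0$.

\begin{definition}
The \emph{word} $\mu=\mu_1\cdots\mu_m$ of $(a;b)$ has the letter $\pl$ in the positions $a_i$, the letter $\mi$ in the positions $b_j+1$, and $0$ elsewhere. Put
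$$i_p=\#\{l\le p\mid\mu_l=\pl\},\qquad j_p=1+\#\{l\le p\mid\mu_l=\mi\}.$$
For an isotropic flag $F_1\subset\dots\subset F_m$, the class $\sigma_\mu=\sigma_{a;b}$ is the class of
$$\Sigma_\mu=\{\Lambda\mid\dim(\Lambda\cap F_p)\ge i_p,\ \dim(\Lambda\cap F_p^\perp)\ge k-j_p+1,\ 1\le p\le m\}.$$
\end{definition}

\begin{problem}
Find all subvarieties of $OG(k,n)$ that represent $\sigma_\mu$.
\end{problem}

We identify $V$ with $V^*$, so that $f\in\W^pV$ is also a $p$-form, and we write $\ct$ for contraction. The support $\supp f$ is the smallest subspace $U$ with $f\in\W U$. A generator of the top exterior power of $U$ is denoted by $e_U$.

\begin{definition}
A \emph{Pfaffian flag} is a sequence of nonzero multivectors of increasing degrees, each given up to a scalar, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item The supports of the decomposable members, together with $0$ and $V$, form a flag.
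\item If $G\subset G'$ are consecutive in this flag, the members whose degrees lie between $\dim G$ and $\dim G'$ have the form $e_G\wedge h$ with $h\in\W(G'/G)$.
\item If there are at least two such members, they are $e_U\wedge\beta^l,\ e_U\wedge\beta^{l+1},\dots$ for one subspace $U$ and one bivector $\beta$.
\end{enumerate}
\end{definition}

\begin{definition}
A position of $\mu$ is \emph{early} if some later letter is $0$, and \emph{late} otherwise. Put
$$\cA=\{p\text{ early}\mid\mu_p=\pl,\ \mu_{p+1}\ne\pl\},\qquad\cB=\{q<m\mid\mu_q\ne\mi,\ \mu_{q+1}=\mi\}.$$
The elements of $\cA\cup\cB$ are the \emph{descents}. A descent $p$ is \emph{flexible} if $\mu_{p-1}\mu_p\mu_{p+1}\mu_{p+2}$ is one of
$$\mi0\mi0,\qquad\mi0\mi\pl,\qquad\mi\pl\mi\pl,\qquad\mi\pl0\pl,\qquad0\pl0\pl,$$
or if $p=m-1$ and $\mu$ ends in $\mi0\mi$ or $\mi\pl\mi$.
\end{definition}

Let $S$ be the spin module, of dimension $2^m$, on which $V$ acts with $v^2=\langle v,v\rangle$. A nonzero spinor is \emph{pure} if a maximal isotropic subspace kills it. Using the invariant bilinear form on $S$, let $[\varphi,\varphi']_r$ be the $r$-form whose value on an isotropic subspace $\Theta$ is $(\varphi,e_\Theta\varphi')$. We call $f\in\W^qV$ \emph{compatible} with a subspace $E\subset S$ if the vector $e_\Theta\ct f$ acts on $e_\Theta E$ as a scalar for every $\Theta\in OG(q-1,V)$.

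\begin{definition}\label{datum}
A \emph{datum} $(f,E)$ consists of a nonzero $f_p\in\W^pV$ for each descent $p$, and a subspace $E\subset S$ which is nonzero exactly when $\mu$ has a late $\pl$. Put $T=\sum_{p\in\cA}\supp f_p$. The datum is \emph{admissible} if it satisfies (D1), (D2), and either (P) or (N).
\begin{enumerate}
\item[(D1)] $(f_p)_{p\in\cA}$ and $(f_q)_{q\in\cB}$ are Pfaffian flags, and $f_p$ is decomposable unless $p$ is flexible.
\item[(D2)] If $p\in\cA\setminus\cB$ and $q$ is the least element of $\cB$ greater than $p$, then $\supp f_p\subset\supp f_q$.
\item[(P)] There is an isotropic subspace $F\supset T$ such that, for all $v\in F$ and $q\in\cB$,
$$v\wedge(v\ct f_q)=0,\qquad\text{and}\qquad v\ct f_q=0\ \text{ if }q\ge\dim F.$$
If $\mu$ has no late $\pl$, then $F=T$. Otherwise $\dim F=m$ and $E$ is the line of spinors killed by $F$.
\item[(N)] $E$ contains no pure spinor, $TE=0$, every $f_q$ with $q\in\cB$ is compatible with $E$, and one of the following holds:
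\begin{enumerate}
\item[(N1)] $\mu$ ends in $\mi\mi\pl$ and $E=\C\varphi$;
\item[(N2)] $\mu$ ends in $\mi0\pl$, $E=\C\varphi$, and $f_{m-3}=[\varphi,\varphi]_{m-3}$ if $m-3\in\cB$;
\item[(N3)] $\mu$ ends in $\mi\mi\pl\mi$, $E=\C\varphi\oplus\C\varphi'$, and $f_{m-1}=[\varphi,\varphi']_{m-1}$.
\end{enumerate}
\end{enumerate}
For any datum, let $Z(f,E)$ be the locus of $\Lambda\in OG(k,n)$ such that
\begin{enumerate}
\item[(Z1)] $f_p\in\W^{i_p}\Lambda\wedge\W^{p-i_p}V$ for $p\in\cA$;
\item[(Z2)] $f_q(\Theta)=0$ for $q\in\cB$ and all $\Theta\in OG(q,V)$ with $\dim(\Theta\cap\Lambda)\ge j_q$;
\item[(Z3)] $e_{\Lambda'}E=0$ for all $\Lambda'\subset\Lambda$ of dimension $c+1$.
\end{enumerate}
\end{definition}

Our main result, proved in \S\ref{sec-main}, is the following.

\begin{theorem}\label{main}
Let $\sigma_\mu$ be any Schubert class in $OG(k,2m+1)$. For every admissible datum, $Z(f,E)$ has a unique irreducible component of maximal dimension, and this component represents $\sigma_\mu$. Every representative of $\sigma_\mu$ arises in this way, and it determines each $f_p$ up to a scalar.
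\end{theorem}

\begin{example}
The class $\sigma_{4;0,2}$ in $OG(3,11)$ has word $\mi0\mi\pl0$. Its representatives are given by an isotropic $4$-space $F$ and a nonzero $2$-form $f_2$ such that $F$ lies in an eigenspace of $f_2$, viewed as an endomorphism of $V$. The conditions on $\Lambda$ are $\Lambda\cap F\ne0$ and $f_2|_\Lambda=0$.

The class $\sigma_{3;0}$ in $OG(2,7)$ has word $\mi0\pl$. Its representatives correspond to the points of $\mathbb P(S)$. A spinor that is not pure gives the adjoint variety of $G_2$.
\end{example}

Following \cite{L}, the sub-index $a_i$ is \emph{essential} if $i=s$ or $a_{i+1}\ne a_i+1$, and $b_j$ is essential if $j=1$ or $b_{j-1}\ne b_j-1$. An essential $a_i$ (respectively $b_j$) is \emph{rigid} if for every representative $X$ there is an isotropic subspace $F$ of that dimension with $\dim(\Lambda\cap F)\ge i$ (respectively $\dim(\Lambda\cap F^\perp)\ge k-j+1$) for all $\Lambda\in X$. A class is rigid if all its representatives are Schubert varieties. Both kinds of rigidity can be read off from Theorem \ref{main}.

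\begin{theorem}\label{subindex}
Let $n=2m+1$. An essential sub-index $a_i=p$ fails to be rigid exactly in the following cases:
\begin{enumerate}[label=(\alph*)]
\item $p$ is early and flexible;
\item $p$ is late and $p<m$;
\item $p=m$ and $\mu$ ends in $\mi\mi\pl$ or $\mi0\pl$.
\end{enumerate}
An essential sub-index $b_j=q>0$ is rigid if and only if $q$ is not flexible and some element of $\cA\cap\cB$ is at least $q$. The class $\sigma_\mu$ is rigid if and only if all essential sub-indices are rigid and $\mu$ has no factor $0\mi^x0^y\pl^z0$ with $x,z\ge1$ and $y\ge0$.
\end{theorem}

For odd $n$ this also corrects the statements of \cite[Theorems 1.6 and 1.7]{L}, which we quote from the arXiv version. For example, they make $a_1$ rigid for $\sigma_{2,4;0,2}$ in $OG(4,11)$. But this class is represented by the closure of the locus where $\Lambda\cap F_4$ lies in a smooth hyperplane section of $G(2,F_4)$. In the other direction, $a_1$ is rigid for $\sigma_{2,5;3}$ in $OG(3,11)$.

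Theorem \ref{main} also shows that two ways of deforming a Schubert variety can exclude each other.

\begin{theorem}\label{reducible}
Let $\mu=\tau\,\pl0\pl^y\mi\,\tau'$, where $y\ge1$, the word $\tau'$ contains no $0$, and $\tau$ ends in exactly $x\ge1$ letters different from $\pl$. If $x\ge2$ or $y$ is odd, then the Chow variety of effective cycles of class $\sigma_\mu$ is reducible. For $\sigma_{2,4;4}$ in $OG(3,11)$ it has exactly two components, of dimensions $23$ and $24$.
\end{theorem}

We do not treat even $n$, and we do not determine the number of components for every $\mu$.

Most earlier work asks whether representatives other than Schubert varieties exist. Coskun answered this for Grassmannians \cite{C1} and gave criteria for orthogonal Grassmannians \cite{C2}. The deformations by hyperplane sections and by lowering the corank of a quadric, which reappear in \S\ref{sec-rigid}, are due to him. Sub-indices were studied by Liu \cite{L} and, in partial flag varieties, by Liu, Sheshmani and Yau \cite{LSY1,LSY2}. Smooth Schubert varieties are treated by Hong and Mok \cite{HM} and by Ding and Li \cite{DL}. In Hermitian symmetric spaces, Bryant \cite{Bry} described the representatives of multiples of certain Schubert classes, and the Schur rigid classes were found by Robles and The \cite{RT} and Coskun and Robles \cite{CR}. We know of no earlier description of all representatives in $OG(k,2m+1)$. Our proof relies on Brion's theorem on multiplicity-free subvarieties and on his method of moving a subvariety between flag varieties \cite{Br}. Slicing by general points is used in \cite{C1,C2,L}.

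\subsection*{Organization of the paper}
In \S\ref{sec-prelim} we collect facts on Schubert classes, multivectors and spinors. In \S\ref{sec-flags} we attach Pfaffian flags to a representative. In \S\ref{sec-loci} we show that $Z(f,E)$ gives a representative as soon as its dimension is large enough. In \S\ref{sec-main} we prove Theorem \ref{main}, and in \S\ref{sec-rigid} we deduce Theorems \ref{subindex} and \ref{reducible}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Schubert classes}
Fix a basis $e_0,e_{\pm1},\dots,e_{\pm m}$ with $\langle e_l,e_{l'}\rangle=\delta_{l,-l'}$. Let $F_p$ be the span of $e_1,\dots,e_p$, and let $B$ be the Borel subgroup fixing this flag. The torus-fixed points of $OG(k,n)$ are the spaces $\Lambda_\nu$ spanned by the $e_l$ with $\nu_l=\pl$ and the $e_{-l}$ with $\nu_l=\mi$. Regard $\mu$ as a weight in $\{-1,0,1\}^m$. The normal space of $\Sigma_\mu$ at $\Lambda_\mu$ is spanned by the directions of the root vectors $x_{-\alpha}$ with $\alpha>0$ and $(\mu,\alpha)>0$, and the class dual to $\sigma_\mu$ is $\sigma_{-\mu}$; see \cite{BL}. By Kleiman's theorem \cite{Kl}, effective classes are nonnegative combinations of Schubert classes. Hence an effective cycle whose class is a Schubert class is reduced and irreducible.

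Brion \cite[Theorem 1]{Br} proved that a representative $X$ of $\sigma_\mu$ degenerates flatly to $\Sigma_\mu$. He also proved that, for every globally generated line bundle $\mathcal L$, the restriction of sections to $X$ is surjective and $\mathcal L|_X$ has no higher cohomology. This gives the following.

\begin{lemma}[Brion]\label{brion}
The spaces of sections of $\mathcal L$ vanishing on $X$ and on $\Sigma_\mu$ have the same dimension.
\end{lemma}

\begin{lemma}\label{meet}
If every member of a representative $X$ of $\sigma_\mu$ meets a fixed subspace $G$ of dimension $p\le m$, then $i_p\ge1$.
\end{lemma}
\begin{proof}
The orbit closure of $(X,G)$ in the product of the Chow variety and the Grassmannian contains a $B$-fixed point. This point is $(\Sigma_\mu,F_p)$, so $\Lambda_\mu$ meets $F_p$.
\end{proof}

Let $X^\downarrow\subset OG(k-1,V)$ consist of the subspaces contained in a member of $X$, and let $X^\uparrow\subset OG(k+1,V)$ consist of those containing a member. A \emph{transform} of $X$ is the result of a sequence of these operations. For an isotropic $\Theta$, put $V_\Theta=\Theta^\perp/\Theta$ and define the \emph{slice} $X_\Theta=\{\Lambda/\Theta\mid\Theta\subset\Lambda\in X\}$.

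\begin{lemma}\label{transform}
Let $X$ represent $\sigma_\mu$. Each of the following varieties represents a Schubert class, with the word indicated.
\begin{enumerate}[label=(\alph*)]
\item $X^\downarrow$: change the first $\pl$ to $0$; if there is no $\pl$, change the last $\mi$ to $0$.
\item $X^\uparrow$: change the first $0$ to $\mi$.
\item $X_\Theta$, for $\Theta$ general among the subspaces of dimension $r\le c$ of members of $X$: delete the first $r$ letters $\mi$.
\end{enumerate}
If $\mu$ begins with $\mi^r$, then (c) applies to a general $\Theta\in OG(r,V)$.
\end{lemma}
\begin{proof}
Let $\pi$ be a projection between two flag varieties of $SO(V)$. Preimages of representatives are representatives. Let $Y$ be homologous to a Schubert variety $\Sigma$ in the source. By Kleiman's theorem, $\pi(Y)$ and $\pi(\Sigma)$ meet the same general translates of Schubert varieties, so $[\pi(Y)]=d[\pi(\Sigma)]$ for some $d$. Intersect $Y$ with the preimage of a general translate of the Schubert variety dual to $\pi(\Sigma)$. We obtain $d$ general fibers, whose total class is that of a general fiber of $\Sigma$. This is a Schubert class, so $d=1$. The homology of a fiber of $\pi$ injects into that of the source, so the general fibers of $Y$ and $\Sigma$ have the same class there.

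It remains to compute the words for $X=\Sigma_\mu$. Order the basis by $e_1<\dots<e_m<e_0<e_{-m}<\dots<e_{-1}$. A general member has the same leading terms as $\Lambda_\mu$. A general $r$-dimensional subspace of it keeps the $r$ largest, and a general isotropic overspace gains the largest one available. This gives the three rules. For the last statement, $\mi^r0^{m-r}$ is the word of $OG(r,V)$ itself.
\end{proof}

We specify a transform by its word. Each one used below is obtained by applying $\downarrow$ several times and then $\uparrow$ several times.

\subsection{Multivectors}
For $p\le m$, the module $\W^pV$ is irreducible, so a $p$-form that vanishes on $OG(p,V)$ is zero. For an isotropic $\Theta$, the contraction $e_\Theta\ct f$ lies in $\W\Theta^\perp$. We denote its image in $\W V_\Theta$ by $f_\Theta$. Then
\begin{equation}\label{strong}
f_\Theta=0\ \Longrightarrow\ e_\Theta\ct f=0\qquad\text{if $\Theta\cap\supp f=0$ or $\supp f$ is isotropic.}
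\end{equation}
Indeed, if $\Theta\cap\supp f=0$, then $\Theta^\perp\cap\supp f$ injects into $V_\Theta$. If $\Theta$ meets an isotropic support, the contraction is zero anyway.

Let $\beta\in\W^2(V/U)$ and $\beta^l\ne0$ with $l\ge1$. The support of $e_U\wedge\beta^l$ does not depend on $l$. This multivector is decomposable exactly when $\beta^{l+1}=0$; otherwise the vectors dividing it are those of $U$. In particular, supports increase along a Pfaffian flag.

The space $V\oplus V$, with the quadratic form $\langle w,\xi\rangle$, acts on $\W V$ by $(w,\xi)\psi=w\wedge\psi+\xi\ct\psi$. By \cite[Chapter III]{Ch}, each maximal isotropic subspace $L$ kills a unique line, and these lines are exactly those spanned by the \emph{exponential forms} $e_U\wedge\exp\beta$. Given any decomposition $V=U\oplus W$, the coefficient of $e_U$ in an exponential form $\psi$ is nonzero exactly when $L$ is transverse to $W\oplus W^\perp$. In that case $\psi$ is a multiple of $\exp(\alpha+\gamma+\beta)e_U$ with $\alpha\in\W^2U^*$, $\gamma\in U^*\otimes W$ and $\beta\in\W^2W$, where $U^*=W^\perp$.

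Let $K_1\subset\dots\subset K_m$ be a general isotropic flag, completed by $K_{n-l}=K_l^\perp$. For $0\ne f\in\W^pV$ with $p\le m$, put
$$f^K=\W^{p-1}K_p\ct f.$$
Then $U=f^K$ is a complement of $W=K_p^\perp$ contained in $\supp f$, and $f$ equals $e_U$ plus terms of degree at least $2$ in $W$. Hence every vector dividing $f$ lies in $U$. If $f$ is a homogeneous component of an exponential form $\psi$, then $\gamma=0$ for this decomposition, so that
\begin{equation}\label{chart}
\psi=(\exp\alpha\ct e_U)\wedge\exp\beta,\qquad f=e_U+(\alpha\ct e_U)\wedge\beta+\cdots.
\end{equation}
If $f$ is indecomposable, then $\alpha\otimes\beta$ is nonzero and is determined by $f$. So an indecomposable component determines all components of $\psi$ up to scalars.

\subsection{Spinors}
For an isotropic $\Theta$, the spinors killed by $\Theta$ form the spin module of $V_\Theta$. We write $\varphi_\Theta=e_\Theta\varphi$. If $\varphi_M=0$ for all maximal isotropic $M$, then $\varphi=0$. If $\varphi$ is pure with annihilator $F$, then $\varphi_\Theta$ is zero when $\Theta$ meets $F$, and pure otherwise. We use the following standard facts; see \cite{Ch}.
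\begin{enumerate}
\item[(S1)] If $v$ acts on $\varphi\ne0$ as a scalar and $w\varphi=0$, then $\langle v,w\rangle=0$.
\item[(S2)] Suppose that a subspace $G$ of dimension at most $m$ acts on a nonzero spinor through a linear form $\lambda$. Then $\langle v,v\rangle=\lambda(v)^2$ on $G$. Put $G_0=\ker\lambda$. The space $S_\lambda$ of all such spinors is the spin module of $V_{G_0}$ if $\lambda=0$, and a half-spin module of $G^\perp/G_0$ otherwise. So it has dimension $2^{m-\dim G}$ and contains pure spinors. All its nonzero elements are pure if $\dim G\ge m-2$.
\item[(S3)] If $\dim\Theta=m-1$, then $[\varphi,\varphi']_{m-1}(\Theta)=0$ exactly when $\varphi_\Theta$ and $\varphi'_\Theta$ are dependent. Put $Q(\varphi)=[\varphi,\varphi]_{m-3}$. If $\dim\Theta=m-3$, then $Q(\varphi)(\Theta)=0$ exactly when $\varphi_\Theta$ is pure or zero.
\item[(S4)] Let $v\neq0$ be isotropic, and let $R_v$ be the unipotent radical of the stabilizer of $\C v$. It fixes every isotropic subspace containing $v$. Its invariants in $S$ are the spinors killed by $v$. For $1\le q\le m$, its invariants in $\W^qV$ are the $f$ with $v\wedge f=0$ and $v\ct f=0$.
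\end{enumerate}
In (S2), if an isotropic $K$ is paired perfectly with $G$, then $e_K$ is injective on $S_\lambda$. Indeed, let $w_l\in G$ and $u_l\in K$ be dual bases. For $\chi\in S_\lambda$ we have $w_1u_1u_2\cdots\chi=2u_2\cdots\chi\pm\lambda(w_1)u_1u_2\cdots\chi$, so the $u_l$ can be removed one at a time.

The next lemma is a variant of the purity criterion of Cartan and Chevalley.

\begin{lemma}\label{purity}
For $m\ge3$, a nonzero spinor $\varphi$ is pure if and only if $Q(\varphi)=0$.
\end{lemma}
\begin{proof}
The zero scheme of $Q$ in $\mathbb P(S)$ contains the pure spinors. It is invariant, so each of its components contains the pure spinor $\varphi_0$ of $F_m$. Its affine tangent space at $\varphi_0$ is a submodule of $S=\bigoplus_j\W^jF_m^*$ for the stabilizer of $F_m$. It is therefore the sum of the terms with $j\le j_0$, for some $j_0$. Evaluating on the span of $e_{-1},\dots,e_{3-m}$ shows that it does not contain $e_{2-m}e_{1-m}e_{-m}\varphi_0$. So $j_0=2$, which gives the tangent space of the variety of pure spinors. Hence there is no other component.
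\end{proof}

\begin{lemma}\label{scalars}
Let $f\in\W^qV$ with $q<m$. If $\supp f$ acts on $E$ by scalars, then $f$ is compatible with $E$. The converse holds if $f$ is decomposable.
\end{lemma}
\begin{proof}
The vector $e_\Theta\ct f$ lies in $\supp f\cap\Theta^\perp$, which gives the first claim. Now let $f=e_G$ and $0\ne v\in G$. A general maximal isotropic $M$ contains a subspace $K$ paired perfectly with $G$. For $\Theta=K\cap v^\perp$, the vector $e_\Theta\ct f$ is a nonzero multiple of $v$. So $e_M(v-\lambda)E=0$ for one of the square roots $\lambda$ of $\langle v,v\rangle$. Since $OG(m,V)$ is irreducible, one root works for all $M$. Thus $(v-\lambda)E=0$.
\end{proof}

\begin{lemma}\label{insideF}
Let $\varphi$ be pure with annihilator $F$, and let $f\in\W^pV$ with $p<m$. If $f_\Theta\varphi_\Theta=0$ for all $\Theta\in OG(p-1,V)$, then $f\in\W^pF$.
\end{lemma}
\begin{proof}
We may take $F=F_m$. The solutions $f$ form a module for the stabilizer of $F$. It is graded by giving $e_l,e_0,e_{-l}$ the degrees $0,1,2$ for $l>0$. Since $\W^pV$ is irreducible, a nonzero element of positive degree is sent by some root vector of the stabilizer to a nonzero element of degree one less. So it suffices to exclude solutions $e_0\wedge h$ with $0\ne h\in\W^{p-1}F$. For these, $f_\Theta\varphi_\Theta=\pm h(\Theta)\varphi_\Theta$, which is nonzero for general $\Theta$.
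\end{proof}

\section{Pfaffian flags}\label{sec-flags}

Let $X$ represent $\sigma_\mu$. For $q\in\cB$, let $D_q(X)\subset OG(q,V)$ consist of the subspaces meeting some member of $X$ in dimension at least $j_q$. It is the transform with word $\mi^{q-1}0\mi0\cdots0$. So it is an irreducible Pl\"ucker hyperplane section, and its equation is a multivector $f_q\in\W^qV$.

Let $X^\sharp$ be the variety of maximal isotropic subspaces containing a member of $X$. Its word is obtained by changing each $0$ to $\mi$. For a descent $p$ with $\mu_p=\pl$, we define $f_p$ as the equation of $D_p(X^\sharp)$.

If $s\ge1$, put $a=a_s$, and let $E_X$ be the space of spinors killed by $e_{\Lambda'}$ for all $(c+1)$-dimensional subspaces $\Lambda'$ of members of $X$. These spinors are the linear forms vanishing on the transform with word $\mi^{a-1}\pl\mi^{m-a}$ in the spinor embedding. For $\Sigma_\mu$ they are the spinors killed by $F_a$. So Lemma \ref{brion} gives
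\begin{equation}\label{dimE}
\dim E_X=2^{m-a}.
\end{equation}

\begin{lemma}\label{functorial}
The two definitions of $f_p$ agree when both apply. A transform does not change $f_p$ as long as $p$ remains a descent, and does not change $E_X$ as long as a letter $\pl$ remains. If $\mu$ begins with $\mi^r$ and $\Theta\in OG(r,V)$ is general, then the multivectors of $X_\Theta$ are the $(f_p)_\Theta$. For every slice as in Lemma \ref{transform}, $(E_X)_\Theta\subset E_{X_\Theta}$.
\end{lemma}
\begin{proof}
We compare irreducible varieties of equal dimension, so inclusions suffice. Clearly $D_q(X^\downarrow)\subset D_q(X)$. We have $D_q(X^\uparrow)\subset D_q(X)$ if $j_q$ increases, and the reverse inclusion otherwise. This also shows that the two definitions agree. Suppose that $\downarrow$ removes a $\pl$ before $p$. Each member of $(X^\downarrow)^\sharp$ shares a hyperplane with a member of $X^\sharp$, and $j_p$ is larger by one for the former variety. So $D_p((X^\downarrow)^\sharp)\subset D_p(X^\sharp)$. The same inclusions work for $E_X$. Finally, $(f_p)_\Theta$ is nonzero and vanishes on the corresponding divisor of the slice. The last claim follows from the definition.
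\end{proof}

\begin{lemma}\label{span}
Suppose that $\mu$ contains no $\pl$. The $k$-forms vanishing on $\Sigma_\mu$ are the elements of $\sum_{q\in\cB}\W^{j_q}F_q\wedge\W^{k-j_q}V$.
\end{lemma}
\begin{proof}
These forms do vanish. Call a monomial $e_I$ of degree $k$ \emph{allowed} if $I$ has fewer than $j_q$ elements in $\{-1,\dots,-q\}$ for each $q\in\cB$. We must show that the allowed monomials lie in the linear span of $\Sigma_\mu$, which is $B$-stable. A \emph{defect} of $I$ is either the index $0$ or a pair $\{g,-g\}$ contained in $I$. If there is no defect, then $e_I$ is a point of $\Sigma_\mu$. We use induction on the number of defects.

If $I$ has a defect, there is a largest $l>0$ with $\pm l\notin I$. Replace one element of a defect by $-l$. The result has one defect fewer, and it is allowed. Indeed, the count is not increased for $q<l$. For $q\ge l$, all absolute values above $q$ still occur, so the count is at most $k-(m-q)\le j_q-1$.

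If the defect is $0$, the root vector of $\varepsilon_l$ sends the new monomial to a multiple of $e_I$. Otherwise write $e_I=e_g\wedge e_{-g}\wedge\omega$ with $g>0$. Apply the root vector of $\varepsilon_l+\varepsilon_g$ to $e_{-l}\wedge e_{-g}\wedge\omega$. If $l<g$, also apply that of $\varepsilon_l-\varepsilon_g$ to $e_g\wedge e_{-l}\wedge\omega$. If $l>g$, apply that of $\varepsilon_g-\varepsilon_l$ to the allowed monomial $e_l\wedge e_{-g}\wedge\omega$. We obtain $(e_g\wedge e_{-g}\pm e_l\wedge e_{-l})\wedge\omega$ with both signs, and hence $e_I$.
\end{proof}

\begin{proposition}\label{flag}
The multivectors $(f_q)_{q\in\cB}$ of a representative form a Pfaffian flag. The member $f_q$ is decomposable if $q=1$, if $\mu_{q-1}\ne\mi$, or if $\mu_{q+2}=\mi$.
\end{proposition}
\begin{proof}
The dimensions of spaces of forms below come from Lemmas \ref{brion} and \ref{span}.

Suppose that $\mu_{q+2}=\mi$. The forms $w\wedge f_q$, $w\in V$, vanish on the transform with word $\mi^{q-1}0\mi\mi0\cdots0$. So they span at most $n-q$ dimensions, and $f_q$ is decomposable.

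Next let $Y$ be a transform with word $\mi^{x'}0\mi^x0\mi0\cdots0$, where $x,x'\ge0$ and the last $\mi$ is in position $q+1$. We claim that
\begin{equation}\label{contract}
e_\Lambda\ct f_q=0\qquad\text{for all }\Lambda\in Y.
\end{equation}
For a general $\Theta\in Y^\downarrow$, the slice has word $00\mi0\cdots0$. Its cone is irreducible of dimension $N-3$, where $N=\dim V_\Theta\ge7$. For $v$ in this cone, the $2$-form $(f_q)_\Theta$ vanishes on all isotropic planes through $v$. So $v$ is an eigenvector of $(f_q)_\Theta$. Eigenspaces with nonzero eigenvalue are isotropic, and $N-3>N/2$. So the eigenvalue is zero. This means that $e_\Lambda\ct f_q\in\Theta$ for a general hyperplane $\Theta$ of a general $\Lambda$, which proves \eqref{contract}.

If $\mu_{q-1}\ne\mi$, we can take $x=0$. The forms $\xi\ct f_q$ then span at most $q$ dimensions, so $f_q$ is decomposable.

Now let $p<q$ be consecutive in $\cB$, and let $Y$ be the transform with word $\mi^{p-1}0\mi^x0^y\mi0\cdots0$, where $q=p+x+y$. Then \eqref{contract} holds for $Y$. We have just proved this for $y=1$. For $y\ge2$, the multivector $f_q$ is decomposable, a general $\Lambda\in Y$ does not meet its support by Lemma \ref{meet}, and \eqref{strong} applies. So $I_1=f_p\wedge\W^xV$ and $I_2=\W^yV\ct f_q$ vanish on $Y$, and
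\begin{equation}\label{bound}
\dim(I_1+I_2)\le\binom{n-p}{x}+\binom qy-\binom{x+y}{x}.
\end{equation}
\begin{itemize}[leftmargin=*]
\item Let $x,y\ge2$. Both multivectors are decomposable, and \eqref{bound} gives $I_1\cap I_2\ne0$. Hence $\supp f_p\subset\supp f_q$.

\item Let $x\ge2$ and $y=1$, so that $f_p=e_G$. By \eqref{bound}, the space $H=\{\xi\mid\xi\ct f_q\in I_1\}$ has codimension at most $p$. For $\xi\in H$ and $v\in G$ we have $v\wedge(\xi\ct f_q)=0$. Contracting with $\xi$ gives $\langle\xi,v\rangle\,\xi\ct f_q=0$. A nonzero multivector of degree greater than $p$ is not killed by all of $H$. So $H\perp G$. Then $H\ct(v\wedge f_q)=0$, and therefore $v\wedge f_q=0$. Thus $f_p$ divides $f_q$.

\item Let $x=1$ and $y\ge2$. The Hodge star exchanges wedge product and contraction and reduces this case to the previous one. We get $\supp f_p\subset\supp f_q$.

\item Let $x=y=1$. By \eqref{bound}, the space $L=\{(w,\xi)\mid w\wedge f_p+\xi\ct f_q=0\}$ has dimension at least $n$. Wedging with $w$ and then contracting with $\xi$ gives $\langle w,\xi\rangle\,\xi\ct f_q=0$ on $L$. If $L$ were not isotropic, both $\xi\ct f_q$ and $w\wedge f_p$ would vanish on $L$. This would force $\dim L\le p+(n-q)<n$. So $L$ is maximal isotropic, and it kills an exponential form $\psi$.

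Put $U=f_p^K$ and $W=K_p^\perp$. The part of $f_q$ of lowest degree in $W$ is $e_U\wedge\beta$ with $0\ne\beta\in\W^2W$. Let $(w,\xi)\in L\cap(W\oplus W^\perp)$. The terms of degrees $1$ and $2$ in $W$ show in turn that $w=0$ and $\xi=0$. So $L$ is a graph over $U\oplus U^\perp$, and we can scale $\psi$ so that $\delta=f_p-\psi_p$ has no term $e_U$. With $\delta'=f_q-\psi_q$, we have $w\wedge\delta+\xi\ct\delta'=0$ on $L$.

Grade $\W V$ by the number of factors from $W$ plus the number of factors missing from $U$. Elements of $U\oplus U^\perp$ lower this degree by one, and elements of $W\oplus W^\perp$ raise it by one. So the part $(\delta_0,\delta_0')$ of lowest degree of $(\delta,\delta')$ satisfies $U\wedge\delta_0=0$ and $U^\perp\ct\delta_0'=0$. Then $\delta_0\in\C e_U$ and $\delta_0'\in\W^{p+2}U$, so both vanish. Hence $f_p$ and $f_q$ are consecutive components of $\psi$.
\end{itemize}
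In every case, $f_p$ divides $f_q$ if $f_p$ is decomposable, and $\supp f_p\subset\supp f_q$ if $f_q$ is decomposable. Two consecutive indecomposable members fall under the last case. By \eqref{chart}, a whole run of them comes from one exponential form. The members of such a run have the same divisors and the same support. This gives all three properties of a Pfaffian flag.
\end{proof}

The next lemma will be used to construct points of $Z(f,E)$.

\begin{lemma}\label{split}
Let $(f_p)_{p\in P}$ be a Pfaffian flag with $P\subset\{1,\dots,m\}$, and let some of the positions $1,\dots,n$ be marked. For each indecomposable $f_p$, let $p^-<p<p^+$ be the neighbors of $p$ in $P\cup\{0,n\}$. Assume that $p$ is the only marked position in $(p^-,p]$, and that $p+1$ is the only unmarked position in $(p,p^+]$. Then for a general flag $K_\bullet$ there is a basis $w_1,\dots,w_n$ such that
\begin{enumerate}[label=(\alph*)]
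\item $w_l\in K_{l-1}^\perp$, and $w_1,\dots,w_p$ span $f_p^K$ for $p\in P$;
\item each monomial $w_I$ occurring in $f_p$ has at least as many marked indices as $\{1,\dots,p\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a) it suffices to show that the spaces $f_p^K$ are nested. This is clear for two consecutive members if one of them is decomposable. Otherwise, by \eqref{chart}, $f_{p+2}$ is a multiple of $e_U\wedge\beta$ plus terms of degree at most $p-2$ in $U=f_p^K$. Contracting with $\W^{p-1}K_p\wedge\W^2(K_{p+2}\cap U^\perp)$ gives $U\subset f_{p+2}^K$.

For (b), let $f_p$ be indecomposable, and put $J=\{1,\dots,p\}\setminus I$ and $J'=I\setminus\{1,\dots,p\}$. These sets have the same size, and they lie between the degrees of the nearest decomposable members. Suppose that $f_p$ is the only member there. Then $J$ has at most one marked element, $J'$ has at most one unmarked element, and $|J|\ne1$. This proves (b) in that case. Otherwise, apply \eqref{chart} to each member of the run. It shows that $J$ and $J'$ meet each of the intervals cut out by $P$ in an even number of elements. So at most half of $J$ and at least half of $J'$ is marked.
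\end{proof}

\section{Incidence loci}\label{sec-loci}

\begin{proposition}\label{recognize}
Let $(f,E)$ be any datum with $\dim Z(f,E)\ge\dim\Sigma_\mu$. Then $Z(f,E)$ has a unique component of maximal dimension. It represents $\sigma_\mu$, and its multivectors are the $f_p$.
\end{proposition}
\begin{proof}
Let $Y$ be the union of the components of maximal dimension. If $E\ne0$, replace it by a line in it; we still have $Y\subset Z(f,E)$. The data are now parametrized by a product of projectivized irreducible representations. Its only $B$-fixed point is the \emph{standard datum}, in which $f_p=e_{F_p}$ and $E$ is $0$ or $\C\varphi_0$. Conditions (Z1)--(Z3) express the vanishing of sections of homogeneous bundles, so they define an equivariant family of subschemes. Let $Z_0$ be the fiber over the standard datum. The orbit closure of $((f,E),Y)$, with $Y$ viewed in the Hilbert scheme, contains a $B$-fixed point. So $Y$ degenerates flatly to a subscheme of $Z_0$. To get $[Y]=\sigma_\mu$, it suffices to show that $Z_0$ has support $\Sigma_\mu$ and is smooth at $\Lambda_\mu$.

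The support is $B$-stable and contains $\Lambda_\mu$. Let $\Lambda_\nu\in Z_0$. Conditions (Z1) and (Z2) give $i_p(\nu)\ge i_p(\mu)$ for $p\in\cA$, and $j_q(\nu)\le j_q(\mu)$ for $q\in\cB$. By (Z3), or by (Z1) if there is no late $\pl$, the word $\nu$ has at least $s$ letters $\pl$. So $j_m(\nu)\le j_m(\mu)$, and the inequalities for $j_q$ follow for all $q$. Since $\nu$ and $\mu$ have equally many zeros, these imply $i_p(\nu)\ge i_p(\mu)$ for late $p$. The inequality for $i_p$ now holds at the end of every run of letters $\pl$ in $\mu$, and hence for all $p$. So $\Lambda_\nu\in\Sigma_\mu$.

The tangent space of $Z_0$ at $\Lambda_\mu$ is spanned by root directions. If the direction of $x_{-\alpha}$ is tangent, then $x_{-\alpha}f_p$ and $x_{-\alpha}E$ satisfy (Z1)--(Z3) at $\Lambda_\mu$. We exclude each $\alpha>0$ with $(\mu,\alpha)>0$.
\begin{itemize}[leftmargin=*]
\item Let $\alpha=\varepsilon_l-\varepsilon_{l'}$. There is $p$ with $l\le p<l'$ such that $p\in\cB$ if $\mu_{l'}=\mi$, and $p\in\cA$ if $\mu_{l'}=0$. Replacing $e_l$ by $e_{l'}$ in $e_{F_p}$ violates (Z2) or (Z1), respectively.
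\item Let $\alpha=\varepsilon_l$ or $\varepsilon_l+\varepsilon_{l'}$, with $\mu_l=\pl$ and $\mu_{l'}\ne\mi$. Then $x_{-\alpha}$ sends $e_l$ to a multiple of $w=e_0$ or $w=e_{-l'}$, and $w\notin F_m+\Lambda_\mu$. If there is no late $\pl$, this violates (Z1) for $p=a_s$. Otherwise $x_{-\alpha}\varphi_0$ is a multiple of $e_{-l}w\varphi_0$. This violates (Z3) for the span $\Lambda'$ of $e_l$ and the vectors $e_{-g}$ with $\mu_g=\mi$.
\end{itemize}
Thus $[Y]=\sigma_\mu$, and $Y$ is irreducible. By (Z1) and (Z2), each $f_p$ vanishes on the divisor $D_p(Y^\sharp)$ or $D_p(Y)$. So it is the equation of that divisor.
\end{proof}

\section{Representatives in odd orthogonal Grassmannians}\label{sec-main}

In this section we prove Theorem \ref{main}.

\subsection{The datum of a representative}
Let $X$ represent $\sigma_\mu$, with multivectors $f_p$. We use Lemmas \ref{transform} and \ref{functorial} without further comment. The relations that we prove for a general $\Theta$ are closed conditions, so they hold for all $\Theta$.

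\begin{lemma}\label{early}
Let $p\in\cA$, let $\Theta\in OG(p-1,V)$, and put $v=(f_p)_\Theta$.
\begin{enumerate}[label=(\alph*)]
\item The vector $v$ is isotropic. It kills $(E_X)_\Theta$ if $\mu_m=\pl$ or $p=m-1$.
\item If $f_p=e_F$, then $F$ is isotropic, and $w\wedge f_q=0$ and $w\ct f_q=0$ for all $w\in F$ and all descents $q>p$.
\item If $\supp f_p$ is isotropic, then all members of $X$ satisfy (Z1) at $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take the transform with word $\mi^{p-1}\pl\mu_{p+1}\cdots\mu_m$, and slice it by a general $\Theta$. The first multivector of the slice is $v$. So $v$ is orthogonal to every maximal isotropic subspace containing a member $\Lambda$ of the slice. Since $p$ is early, $\Lambda$ is not maximal, and these subspaces span $\Lambda^\perp$. Hence $v\in\Lambda$. So $v$ is isotropic, and $R_v$ fixes the slice. If $\mu_m=\pl$, the spinor space of the slice is a line, so $v$ kills it by (S4). If $p=m-1$, the slice is the point $\C v$, and the same holds by definition. This proves (a).

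By (S4) we also have $v\wedge(f_q)_\Theta=0$ and $v\ct(f_q)_\Theta=0$ for $q>p$. Let $f_p=e_F$ and $0\ne w\in F$. A general isotropic subspace of dimension at least $p$ contains a $\Theta$ for which $e_\Theta\ct f_p$ is a nonzero multiple of $w$. So $w$ is isotropic, and the forms $w\wedge f_q$ and $w\ct f_q$ vanish on general isotropic subspaces. This proves (b).

For (c), put $F=\supp f_p$ and let $\Lambda\in X$. Choose a maximal isotropic $M\supset\Lambda$ with $M\cap F=\Lambda\cap F$. For every $M'\subset M$ of dimension $p-i_p+1$ we have $(f_p)_{M'}=0$, so $e_{M'}\ct f_p=0$ by \eqref{strong}. This means that $f_p\in\W^{i_p}(F\cap M^\perp)\wedge\W F$. Finally, $F\cap M^\perp=F\cap M\subset\Lambda$.
\end{proof}

\begin{lemma}\label{D12}
Conditions (D1) and (D2) hold.
\end{lemma}
\begin{proof}
Proposition \ref{flag}, applied to $X$ and to $X^\sharp$, gives (D1) except for one point. We must show that $f_{m-1}$ is decomposable when $m\ge3$ and $\mu$ ends in $\pl0$. Let $\Theta\in OG(m-3,V)$ be general, and view $\beta=(f_{m-1})_\Theta$ as a skew endomorphism of the $7$-dimensional space $V_\Theta$. By Lemma \ref{early}(a), it sends isotropic vectors to isotropic vectors. So $\beta^2$ is a scalar, and this scalar is zero because $\beta$ has a kernel. The image of $\beta$ is then isotropic, so $\beta$ has rank $2$. By Lemma \ref{early}(a), $\beta$ is compatible with $(E_X)_\Theta$. Lemma \ref{scalars} and (S2) show that the nonzero elements of $(E_X)_\Theta$ are pure. By (S3) and Lemma \ref{purity}, so are those of $E_X$. By Lemma \ref{insideF}, the support of $f_{m-1}$ has dimension at most $m$. So $f_{m-1}$ is decomposable.

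Let $p$ and $q$ be as in (D2). If $f_p$ is decomposable, apply Lemma \ref{early}(b). Otherwise $p$ is followed by $0\pl$. The next descent $p'$ satisfies $\mu_{p'}=\pl$ and $p'\le q$, and $\supp f_p\subset\supp f_{p'}$ by Proposition \ref{flag} for $X^\sharp$. Either $p'=q$, or $p'\in\cA\setminus\cB$ and we repeat the argument.
\end{proof}

We note a consequence of (D1) and (D2) for any datum. In (D2), $f_q$ is decomposable, since $\mu_{q-1}\ne\mi$. If the largest element of $\cA$ lies in $\cB$, it is not flexible, since otherwise a later early $\pl$ would exist. Hence:
\begin{equation}\label{TinG}
\begin{gathered}\text{if $q$ is the least element of $\cB$ with $q\ge\max\cA$,}\\ \text{then $f_q$ is decomposable and $T\subset\supp f_q$.}\end{gathered}
\end{equation}

\begin{lemma}\label{compatible}
Suppose that $a=a_s$ is late. Then every $f_q$ with $q\in\cB$ is compatible with $E_X$.
\end{lemma}
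\begin{proof}
Every $q\in\cB$ satisfies $q\le a$, and $a\in\cB$ unless $a=m$. Pass to the transform in which the only $\pl$ is in position $a$ and all letters before $q$ are $\mi$. Let $X'$ be its slice by a general $\Theta\in OG(q-1,V)$, and put $E'=E_{X'}$. The vector $v=(f_q)_\Theta$ is orthogonal to all members of $X'$. It suffices to show that $v$ acts on $E'$ as a scalar.

Let $q=a$. The members $M$ of $X'$ are maximal, and $v$ acts on the image of $e_M$ by a square root of $\langle v,v\rangle$. Since $X'$ is irreducible, there is one root $\lambda$ with $e_M(v-\lambda)=0$ for all $M$. So $E'$ contains the image of $v-\lambda$. By \eqref{dimE} the two spaces are equal, and $v$ acts on them as $-\lambda$.

If $a<m$ and $f_a$ is decomposable, then Lemma \ref{scalars} now gives the claim for all $q$, because $\supp f_q\subset\supp f_a$. By Proposition \ref{flag}, it remains to treat $q<a$ with $a\ge m-1$. Here $E'$ consists of the spinors killed by $e_\Lambda$ for all $\Lambda\in X'$. Since $v\perp\Lambda$, we get $vE'\subset E'$. If $a=m$, then $E'$ is a line and we are done.

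Let $a=m-1$. By Proposition \ref{flag}, $v$ divides the last multivector of $X'$. So every isotropic $\Theta'\subset v^\perp$ of dimension one less than maximal lies in a member of $X'^\sharp$, and $\dim E'_{\Theta'}\le1$. For $\varphi\in E'$, the spinor $\varphi_{\Theta'}$ is therefore zero or an eigenvector of $v$. Every maximal isotropic subspace contains such a $\Theta'$. As in Lemma \ref{scalars}, it follows that $v\varphi\in\C\varphi$. This holds for all $\varphi\in E'$, so $v$ is a scalar on $E'$.
\end{proof}

\begin{lemma}\label{impure}
Suppose that $a$ is late and that $E_X$ contains no pure spinor. Then one of (N1), (N2), (N3) holds with $E=E_X$.
\end{lemma}
\begin{proof}
We have $m\ge3$. Suppose first that $a<m$. By Lemmas \ref{compatible} and \ref{scalars} and by (S2), $f_a$ is indecomposable. So $\mu$ ends in $\mi\pl\mi$, and $\dim E_X=2$. The images of $E_X$ under $e_\Theta$ have dimension at most one for $\Theta\in D_{m-1}$, and dimension two for general $\Theta$, since two independent linear forms on $OG(m,V)$ are not proportional on a general line. So $f_{m-1}=[\varphi,\varphi']_{m-1}$ for a basis of $E_X$, by (S3).

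By Lemma \ref{purity}, the values of $Q$ on $E_X$ cannot lie in one line, because a binary quadratic form has a zero. So $m\ge4$. Suppose that $\mu_{m-3}\ne\mi$, and take the transform with word $\mi^{m-4}0\mi\pl\mi$. Its slice by a general $\Theta\in D_{m-3}$ has word $0\pl\mi$. The multivector of this slice is decomposable, so its nonzero spinors are pure, by Lemmas \ref{compatible} and \ref{scalars} and by (S2). Thus $Q(\varphi)$ vanishes on $D_{m-3}$ for all $\varphi\in E_X$. So $Q(E_X)\subset\C f_{m-3}$, a contradiction. Hence (N3) holds.

Now let $a=m$ and $E_X=\C\varphi$. Let $\Theta\in OG(m-3,V)$ be general. In each of the following cases, a nonzero vector acts on $\varphi_\Theta$ as a scalar.
\begin{itemize}[leftmargin=*]
\item If $\mu_{m-1}=\pl$, then $\Theta$ lies in a member $M$ of the transform with word $\mi^{m-2}\pl\pl$. In the model $\W(M/\Theta)$ of the spin module, $\varphi_\Theta$ is killed by $\W^2(M/\Theta)$. So it has terms of degrees $2$ and $3$ only, and a nonzero vector of $M/\Theta$ kills it.
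\item If $\mu_{m-1}=0$ and $\mu_{m-2}\ne\mi$, then $\Theta$ is a hyperplane in a member $\Lambda$ of the transform with word $\mi^{m-3}00\pl$. The line $\Lambda/\Theta$ kills $\varphi_\Theta$.
\item If $\mu_{m-1}=\mi$ and $\mu_{m-2}\ne\mi$, apply Lemma \ref{compatible} to $f_{m-2}$.
\end{itemize}
In these cases $\varphi$ would be pure, by (S2), (S3) and Lemma \ref{purity}. So $\mu$ ends in $\mi\mi\pl$ or $\mi0\pl$. In the latter case, suppose that $m-3\in\cB$. Each $\Theta\in D_{m-3}$ is a hyperplane in a member of the transform with word $\mi^{m-4}0\mi0\pl$. As in the second case above, $Q(\varphi)(\Theta)=0$. Since $Q(\varphi)\ne0$, it is the equation of $D_{m-3}$.
\end{proof}

\begin{proposition}\label{necessary}
There is a subspace $E$ such that $(f,E)$ is admissible and $X\subset Z(f,E)$.
\end{proposition}
\begin{proof}
Suppose first that there is no late $\pl$. Take $E=0$ and $F=T$. If $s=0$, condition (P) is empty. Otherwise $f_a=e_F$, and Lemma \ref{early}(b) gives (P) for $q\ge a$. For $q<a$, form the slice $X'$ and the vector $v=(f_q)_\Theta$ as in the proof of Lemma \ref{compatible}. Let $F'$ be the image of $F\cap\Theta^\perp$ in $V_\Theta$. By Lemma \ref{early}(c), every member of $X'$ meets $F'$, and hence meets $F'\cap v^\perp$. The only $\pl$ in the word of $X'$ is in position $\dim F'$, so Lemma \ref{meet} gives $v\perp F'$. Thus $f_q$ vanishes on the general isotropic $q$-space meeting $F$, and hence on all of them. For $w\in F$, this says that $w\ct f_q$ vanishes on $w^\perp$, that is, $w\wedge(w\ct f_q)=0$.

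Now let $a$ be late. We claim that $TE_X=0$. Let $p=\max\cA$, so that $T=\supp f_p$. Suppose that $\cB$ has an element $q\ge p$, and take the least one. By \eqref{TinG}, $T\subset G=\supp f_q$, and $G$ acts on $E_X$ through a linear form $\lambda$. If $\lambda\ne0$, write $f_p=h'+w\wedge h$ with $h,h'\in\W G_0$ and $\lambda(w)=1$. The vector $(f_p)_\Theta$ has square $h(\Theta)^2$. So $h=0$ by Lemma \ref{early}(a), and $T\subset G_0$. If there is no such $q$, then no $\mi$ follows $p$. In that case $\mu_m=\pl$, and $E_X$ is spanned by a pure spinor by Lemma \ref{impure}. The claim then follows from Lemmas \ref{early}(a) and \ref{insideF}.

If $E_X$ contains no pure spinor, then (N) holds with $E=E_X$. Otherwise take $E=\C\varphi$ with $\varphi\in E_X$ pure, and let $F$ be its annihilator. A general isotropic $q$-space meeting $F$ is $\Theta\oplus\C w$ with $w\in F$ and $\varphi_\Theta\ne0$. By Lemma \ref{compatible} and (S1), $f_q$ vanishes on it. This gives (P) as before.

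In all cases $T$ is isotropic, so (Z1) holds on $X$ by Lemma \ref{early}(c). Conditions (Z2) and (Z3) hold by definition.
\end{proof}

\subsection{The representative of a datum}

\begin{proposition}\label{sufficient}
If $(f,E)$ is admissible, then $Z(f,E)$ meets the Schubert variety $\Sigma_{-\mu}(K_\bullet)$ of a general isotropic flag $K_\bullet$.
\end{proposition}
\begin{proof}
We construct a point $\Lambda=C+A_0+A_1$ of the intersection.

\smallskip\noindent\emph{Step 1: the spaces $C$ and $A_0$.}
Apply Lemma \ref{split} to $(f_q)_{q\in\cB}$, marking all positions that do not carry a $\mi$. Its hypothesis holds by (D1). Let $u_l\in K_l$ be the basis dual to $(w_l)$, and let $C\subset K_m$ be the span of the $u_l$ with $\mu_l=\mi$. Then
\begin{equation}\label{Ccond}
\W^{j_q}C\ct f_q=0\qquad(q\in\cB).
\end{equation}

Put $t=\dim T$. If the last member $f_p$ of $(f_p)_{p\in\cA}$ is indecomposable, append $e_T$ to this Pfaffian flag. In that case $p$ is followed by a $0$ and then by a run of late letters $\pl$. The run ends at $m$ or at the next element of $\cB$. It reaches position $t$, because $T$ is isotropic and \eqref{TinG} holds. So Lemma \ref{split} applies with the positions of the letters $\pl$ marked, and it gives a basis $(w'_l)$. Let $A_0\subset T$ be the span of the $w_l'$ with $l\le t$ and $\mu_l=\pl$. Every $\Lambda\supset A_0$ satisfies (Z1).

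We claim that $A_0\perp C$. Take spanning vectors $w'_l$ and $u_{l'}$. If $l'<l$, they lie in $K_{l-1}^\perp$ and $K_{l-1}$. If $l'>l$, let $q$ be the least element of $\cB$ with $q\ge l$, so that $q<l'$. Then $w'_l\in f_q^K$. This holds by construction if $q\in\cA$, and by (D2) otherwise. Since $u_{l'}\perp f_q^K$, the claim follows.

Let $G$ be the support of the last decomposable member of $(f_q)_{q\in\cB}$, or $0$ if there is none. Put $r=\dim G$. Then $C=C_0\oplus C_1$, where $C_0=C\cap K_r$ and $C_1=C\cap G^\perp$. Put $c_1=\dim C_1$ and $\widetilde C=K_r\oplus C_1$.

\smallskip\noindent\emph{Step 2: an isotropic space $F$ with}
\begin{equation}\label{Fcond}
T\subset F\subset G^\perp,\qquad F\cap K_m\subset C.
\end{equation}
In case (P) we take the given $F$, so that $F\cap K_m=0$. If $r\ge\dim F$, then $F\perp G$ is part of (P). Otherwise $F$ is spanned by vectors $v\notin G$, and for these $v\wedge(v\ct e_G)=0$ forces $v\perp G$.

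In case (N), $G$ acts on $E$ through a linear form $\lambda$, by Lemma \ref{scalars}. Every early $\pl$ is followed by a $\mi$, so $T\subset G_0$ by \eqref{TinG}. In case (N3), $f_{m-1}$ is indecomposable by (S2). Hence $c_1=m-r-1$ in cases (N1) and (N3). In case (N2), either $c_1=m-r-2$, or $f_{m-3}=Q(\varphi)$ is indecomposable.

Since $K_\bullet$ is general, $\varphi_{K_m}\ne0$. The spinor $\varphi_{\widetilde C}$ is pure. Indeed, either $\dim V_{\widetilde C}\le5$, or $Q(\varphi_{\widetilde C})=0$ by \eqref{Ccond} for $q=m-3$. Let $\widetilde M$ be its annihilator, and put $\chi=e_{C_1}\varphi$. Since $e_{K_r}$ is injective on $S_{\pm\lambda}$, the spinor $\chi$ is killed by $G_0\oplus(\widetilde M\cap G^\perp)$. This space has dimension at least $m-1$, so $\chi$ is pure by (S2). Let $F$ be the annihilator of $\chi$. It contains $G_0$, it is orthogonal to $G$ by (S1), and $F\cap K_m=C_1$ because $\varphi_{K_m}\ne0$. So \eqref{Fcond} holds.

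\smallskip\noindent\emph{Step 3: the space $\Lambda$.}
If there is no late $\pl$, then $\dim A_0=s$, and we put $A_1=0$. Otherwise $\dim F=m$. Let $t'$ be the maximum of $t$ and the positions of the zeros of $\mu$, so that $i_{t'}=i_t$. Put $A_1=F\cap(K_{t'}+C)^\perp$. The form pairs $F/(F\cap K_m)$ perfectly with $K_m/(F\cap K_m)$. So for $l\ge t'$, the space $A_1\cap K_l^\perp$ has dimension $m-\dim(K_l+C)=s-i_l$ modulo $C$.

In both cases $\Lambda=C+A_0+A_1$ is isotropic of dimension $k$, and
$$\dim(\Lambda\cap K_l)\ge j_l-1,\qquad\dim(\Lambda\cap K_l^\perp)\ge k-i_l\qquad(1\le l\le m).$$
So $\Lambda\in\Sigma_{-\mu}(K_\bullet)$. Moreover $\Lambda=C_0\oplus\Lambda_1$, where $\Lambda_1=\Lambda\cap G^\perp=C_1+A_0+A_1$.

\smallskip\noindent\emph{Step 4: condition (Z3).}
In case (P), it follows from $\dim(\Lambda\cap F)\ge s$. In case (N2), $\Lambda=C\oplus A_0\oplus\C v$ with $v\in A_1$, and it follows from $A_0\varphi=0$ and $v\chi=0$.

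In cases (N1) and (N3), every $(c+1)$-dimensional subspace of $\Lambda$ meets $\Lambda_1\subset F$ in dimension at least $c_1+1$. So it suffices to prove
\begin{equation}\label{Fkills}
(\W^{c_1+1}F)E=0.
\end{equation}
We have $e_{C_1}E=\C\chi$. In case (N3), this follows from (S3) and the injectivity of $e_{K_r}$, because $f_{m-1}(\widetilde C)=0$ by \eqref{Ccond}. So $E$ is spanned by spinors $\eta$ with $e_{C_1}\eta=\chi$. Identify the spinors killed by $G_0$ with $\W(F/G_0)$, on which $F$ acts by the wedge product. Then $\chi$ has top degree. If $G=G_0$, then $\dim F/G_0=c_1+1$ and $\eta$ has no term of degree $0$, which gives \eqref{Fkills}. Otherwise $\dim F/G_0=c_1+2$. Now $\eta$ has no term of degree $0$ and has a nonzero term of degree $2$. It is a half-spinor of $G^\perp/G_0$ by (S2), so it has no term of degree $1$. This again gives \eqref{Fkills}.

\smallskip\noindent\emph{Step 5: condition (Z2).}
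For $q\le r$, it follows from \eqref{Ccond}, since $A_0+A_1$ is orthogonal to $G\supset\supp f_q$.

In case (N3), only $q=m-1$ remains, and $j_q=c$. A subspace $\Theta$ as in (Z2) contains a $c_1$-dimensional subspace $\Theta_1$ of $F$. By \eqref{Fkills}, $F$ kills $e_{\Theta_1}E$. So $\dim e_\Theta E\le1$, and $f_{m-1}(\Theta)=0$ by (S3). In case (N1), nothing remains.

In cases (P) and (N2), write the remaining members as $f_{q+2y}=e_G\wedge h_y$ for $y=0,1,\dots$, where $h_y$ is a form on $G^\perp$. Put $d=q-r=\deg h_0$. Then $j_{q+2y}=\dim C_0+d+y$. So it suffices to prove
\begin{equation}\label{hcond}
\W^{d+y}\Lambda_1\ct h_y=0.
\end{equation}
We begin with $y=0$. By \eqref{Ccond}, $h_0$ vanishes on $C_1$.
\begin{itemize}[leftmargin=*]
\item In case (P), we show that $v\ct h_0$ vanishes on $\Lambda_1$ for all $v\in A=A_0+A_1$. This is immediate if $q\ge\dim F$. Otherwise $a_s\ge q>r$, so $A$ meets $K_r^\perp$ and is not contained in $G$. We may therefore assume that $v\notin G$. Then $v\wedge e_G\wedge(v\ct h_0)=0$ says that $v\ct h_0$ vanishes on $G^\perp\cap v^\perp\supset\Lambda_1$.
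\item In case (N2), the support of $f_q$ equals that of $Q(\varphi)$. It is orthogonal to $A_0$ by (S4). So it remains to show that $h_0(\Theta\oplus\C v)=0$, where $\Theta\subset C_1$ has dimension $d-1$ and $v$ is as in Step 4. Put $w=e_{K_r+\Theta}\ct f_q$. On $G^\perp$, the form $\langle w,\cdot\rangle$ is a nonzero multiple of $e_\Theta\ct h_0$. So $w\perp\widetilde C$, and by compatibility $w$ acts on $\varphi_{\widetilde C}$ as a scalar. Since $v$ kills $\varphi_{\widetilde C}$, (S1) gives $\langle w,v\rangle=0$.
\end{itemize}
If there are further members, then $h_y=e_{U/G}\wedge\beta^{l+y}$ with $l\ge1$. The space $\Lambda_1$ contains $K_{q-1}\cap G^\perp$. Since $\dim U<q$ and $K_\bullet$ is general, $\Lambda_1$ maps onto $(U/G)^*$. So the vanishing of $h_0$ on $\Lambda_1$ means that $\beta$ has rank at most $2l-2$ on $\Lambda_1\cap U^\perp$. A subspace of $\Lambda_1$ of dimension $d+y$ contains $2l+y$ independent vectors of $U^\perp$. Adding any $y$ further vectors of $U^\perp$ raises the rank of $\beta$ by at most $2y$. So $\beta^{l+y}$ vanishes on the resulting span, and \eqref{hcond} follows.
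\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For an admissible datum, Proposition \ref{sufficient} and Kleiman's theorem give $\dim Z(f,E)\ge\dim\Sigma_\mu$. So Proposition \ref{recognize} applies. Conversely, by Proposition \ref{necessary}, a representative lies in $Z(f,E)$ for an admissible datum. By Proposition \ref{recognize}, it is the component of maximal dimension.
\end{proof}

\section{Rigidity problems and Chow varieties}\label{sec-rigid}

\begin{proof}[Proof of Theorem \ref{subindex}]
The essential sub-indices $p$ with $0<p<m$ are the descents. Suppose that an isotropic $F$ of dimension $p$ satisfies the required rank condition on $X$. Then $e_F$ vanishes on $D_p$, so $f_p=e_F$. Conversely, if $f_p=e_F$ with $F$ isotropic, the rank condition holds by \eqref{strong} and the proof of Lemma \ref{early}(c). For $a_s=m$, the required $F$ exists exactly when $E_X$ is spanned by a pure spinor.

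In an admissible datum, $\supp f_p$ is isotropic if $p\in\cA$, or if $p\in\cB$ is at most some element of $\cA\cap\cB$. With (D1) and Lemma \ref{impure}, this proves the rigidity of the sub-indices claimed to be rigid. For the others, we modify the standard datum. Each of the following modifications is admissible, directly from Definition \ref{datum}.
\begin{itemize}[leftmargin=*]
\item If $p\le m-2$ is flexible, then $p\pm1$ are not descents. Take $f_p=e_{F_p}+e_{F_{p-2}}\wedge e_{p+1}\wedge e_{p+2}$.
\item Let $q\in\cB$, and suppose that no element of $\cA\cap\cB$ is at least $q$. This covers every late descent, and in particular a flexible $m-1$. Take $f_{q'}=e_{F_{q'-1}}\wedge e_0$ for all $q'\in\cB$ with $q'\ge q$.
\item If $\mu$ ends in $\mi\mi\pl$ or $\mi0\pl$, take $\varphi=\varphi_0+e_{2-m}e_{1-m}e_{-m}\varphi_0$. It is killed by $F_{m-3}$, and $Q(\varphi)$ is a nonzero multiple of $e_{F_{m-3}}$.
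\end{itemize}

Suppose now that all essential sub-indices are rigid, and let $X$ be a representative. Then each $f_p$ is decomposable with isotropic support. If $\mu_m=\pl$, these supports lie in the annihilator of $E_X$, by (P). By (D1) and (D2), the supports at consecutive descents $q<p$ are nested unless $q\in\cB\setminus\cA$ and $p\in\cA\setminus\cB$. Such a pair is the same as a factor $0\mi^x0^y\pl^z0$. If there is no such factor, then $X$ satisfies all essential conditions for one isotropic flag, so it is a Schubert variety. If there is one, replace $f_q$ in the standard datum by $e_{F_{q-1}}\wedge e_{p+1}$. The result is admissible, and $f_q$ does not divide $f_p$. So its representative is not a Schubert variety.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reducible}]
Let $\mathcal H$ be the Chow variety. The pairs $(X,f_p)$ form a closed subset of $\mathcal H\times\mathbb P(\W^pV)$ that maps bijectively to $\mathcal H$. So $f_p$ depends continuously on $X$ in the Zariski topology.

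Let $p$ be the position of the $\pl$ that follows $\tau$, and put $q=p+y+1$. Then $p=\max\cA$, and $q$ is the next element of $\cB$. By \eqref{TinG}, $f_q$ is decomposable for every representative, and its support contains the isotropic space $\supp f_p$. So the open sets
$$\mathcal H_1=\{\dim\supp f_p\ge q\},\qquad\mathcal H_2=\{\supp f_q\text{ is not isotropic}\}$$
are disjoint. The second modification above shows that $\mathcal H_2\ne\emptyset$.

The descent $p$ is flexible. So the standard datum stays admissible if we take $f_p=e_{F_{p-x-1}}\wedge h$, for any nonzero $h\in\W^{x+1}(F_q/F_{p-x-1})$. We can choose $h$ with full support, of dimension $x+y+2$. If $y$ is odd, take the product of $x-1$ vectors and a bivector of rank $y+3$. If $y$ is even and $x\ge2$, take the product of $x-2$ vectors and $v_1\wedge v_2\wedge v_3+v_4\wedge\beta$, where $\beta$ has rank $y$. In both cases all supports are taken independent. So $\mathcal H_1\ne\emptyset$, and $\mathcal H$ is reducible.

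For $\sigma_{2,4;4}$ in $OG(3,11)$, the word is $0\pl0\pl\mi$. An admissible datum consists of a maximal isotropic $F$, a $4$-space $G\subset F^\perp$, and a bivector $f_2\in\W^2(G\cap F)$. The data form two irreducible families, according to whether or not $G\subset F$. A representative $X$ determines $(G,f_2)$. Conversely, by (S2) and \eqref{dimE}, the space $G$ leaves at most two choices for $E_X$, and $(G,f_2,E_X)$ determines $X$ by Proposition \ref{recognize}. In the first family, $G\in OG(4,11)$ and $f_2\in\mathbb P^5$, which gives dimension $18+5=23$. In the second, we choose the radical $G_0\in OG(3,11)$ of $G$, the point $G/G_0\in\mathbb P^4$, and $f_2\in\mathbb P(\W^2G_0)$. This gives dimension $18+4+2=24$.
\end{proof}

\end{document}
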